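\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\Sp}{\mathcal S}
\newcommand{\e}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Finite volume corrections at all densities]
{Finite volume corrections in the canonical ensemble at all densities}
\author{Claude}
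\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ classical particles in a cube $\La\subset\R^d$ with a stable pair potential of finite range.
For $d=2,3$ we prove that the free energy per unit volume differs from its limit by at most
$C|\partial\La|/|\La|$, at every temperature and every density below close packing. For $d=1$ the same holds
with a necessary logarithmic factor. For every $d\geq4$ the statement is false: the convergence can be
arbitrarily slow. It becomes true again at low density, or if the potential is stable with some margin.
We also find the optimal rate for potentials with power law tails. The proof uses a bound of Ruelle type
which, for $d\leq3$, does not require superstability.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Stability and decay of the pair potential suffice for the existence of the thermodynamic free energy
\cite{F,R1}. It is natural to ask whether they also imply that the error made in a finite box is a surface term.
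Pulvirenti and Tsagkarogiannis \cite{PT2} proved this for stable potentials of finite range at small density,
by means of their cluster expansion in the canonical ensemble \cite{PT1}. They left potentials of infinite range open.
Scola has since used the expansion to study deviations of the particle number \cite{S1} and has enlarged its domain
of convergence \cite{S2}. For repulsive potentials the canonical free energy is now known to be analytic in a larger
region \cite{G}. All these results concern regimes without phase transitions.

The closest results without a smallness condition are the following two. Fisher and Lebowitz \cite{FL} showed,
under additional regularity conditions on the potential, that the canonical free energies of a torus and of a box differ
by at most a surface term. Jex, Lewin and Madsen \cite[Proposition 13]{JLM} obtained rates of convergence in the
\emph{grand canonical} ensemble for \emph{superstable} potentials, of surface order when the decay is fast enough.
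Their proof relies on Ruelle's estimates \cite{R2}, which are not available for potentials that are only stable
(see \cite{DV}).

Here we answer the question for the canonical ensemble, and the answer depends on the dimension.
For $d\leq3$ the smallness condition in the surface estimate of \cite{PT2} can be dropped, with nothing in its place.
For $d\geq4$ it cannot, and stability and finite range imply no rate of convergence at all.

The paper is organized as follows. Section \ref{model} contains the definitions and the statements.
In Section \ref{strategy} we reduce the finite volume estimate to a moment bound and to the control of two error terms.
The moment bound is proved in Section \ref{moments}, and the error terms are treated in Sections \ref{secI1} and \ref{secI2}.
In Section \ref{optimal} we show that the rate is attained. The counterexample is constructed in
Section \ref{slow}, which can be read directly after Section \ref{model}.

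\section{The model and the results}\label{model}

For a vector, $|\cdot|$ is the supremum norm; for a finite set it is the cardinality.
Let $\La=\La(\ell):=(-\frac\ell2,\frac\ell2]^d$ and $|\La|=\ell^d$.
The potential $V:\R^d\to\R\cup\{+\infty\}$ is even, measurable and \emph{stable}: for some $B\geq0$,
\begin{equation}\label{stab}
\sum_{1\leq i<j\leq N}V(q_i-q_j)\geq-BN\qquad\text{for all $N$ and all $q_1,\dots,q_N$}.
\end{equation}
We also assume that for some $A_0,R,\alpha>0$
\begin{equation}\label{decay}
|V(q)|\leq A_0|q|^{-d-\alpha}\qquad\text{for }|q|\geq R.
\end{equation}
A potential of finite range satisfies \eqref{decay} for every $\alpha$.
We call $V$ \emph{strictly stable} if $V-\delta V_-$ is stable for some $\delta>0$, where $V_-:=\max\{-V,0\}$.
Non-negative potentials are strictly stable. So are superstable ones, since under \eqref{stab} and \eqref{decay}
the sum of $V_-$ over all pairs is at most a constant times the sum of the squared occupation numbers of unit cubes.

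The energy of a finite configuration $\om\subset\La$ is
\[
H^\#(\om):=H_2(\om)+\sum_{q\in\om}U(q),\qquad H_2(\om):=\sum_{\{q,q'\}\subset\om}V^\#(q-q'),
\]
where $\#$ stands for one of the following boundary conditions.
\begin{itemize}
\item \emph{Zero} ($\#=0$): $V^\#=V$ and $U=0$.
\item \emph{Periodic}: $V^\#(q)=\sum_{k\in\Z^d}V(q+k\ell)$ and $U=0$.
\item \emph{General}: $V^\#=V$ and $U(q)=\sum_{q'\in\bar\om}V(q-q')$, where $\bar\om\subset\La^c$ has at most $\bar n$
points in each unit cube. The number $\bar n$ is fixed throughout.
\end{itemize}
The canonical and grand canonical partition functions are
\[
Z^\#_{\beta,\La,N}:=\frac1{N!}\int_{\La^N}e^{-\beta H^\#}\,dq_1\cdots dq_N,\qquad
\Xi^\#_\La(z):=\sum_{N\geq0}z^NZ^\#_{\beta,\La,N}=\int e^{-\beta H^\#}d\nu_z,
\]
where $\nu_z:=\sum_N\frac{z^N}{N!}dq_1\cdots dq_N$. We write $\PP_z$ for the probability measure
$e^{-\beta H^\#}\nu_z/\Xi^\#_\La(z)$ and $\EE_z$ for its expectation.

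We use the following classical facts \cite[Section 3.4]{R1}. There is a close packing density $\rho_{cp}\in(0,\infty]$
such that the \emph{free energy}
\[
f_\beta(\rho):=-\lim_{\ell\to\infty,\ N/|\La|\to\rho}\frac1{\beta|\La|}\log Z^0_{\beta,\La,N}
\]
is finite, convex and continuous on $[0,\rho_{cp})$, and infinite for $\rho>\rho_{cp}$. Put $s:=-\beta f_\beta$.
The limit $p(z):=\lim|\La|^{-1}\log\Xi^0_\La(z)$ exists for $z>0$, and
\begin{equation}\label{legendre}
p(z)=\sup_{0\leq\rho<\rho_{cp}}\{s(\rho)+\rho\log z\},\qquad
s(\rho)=\inf_{z>0}\{p(z)-\rho\log z\}\quad(0<\rho<\rho_{cp}).
\end{equation}
By the convergence of the virial series \cite{LP}, the function $s^{int}(\rho):=s(\rho)-\rho(1-\log\rho)$ is analytic near $0$.
Since $s$ is concave, $s^{int}$ is therefore Lipschitz on $[0,\rho']$ for each $\rho'<\rho_{cp}$.

The size of the correction is
\[
S=S(\ell):=\begin{cases}\ell^{d-1}&\text{if }\alpha>1,\\ \ell^{d-1}\log\ell&\text{if }\alpha=1,\\
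\ell^{d-\alpha}&\text{if }\alpha<1,\end{cases}\qquad\qquad \bar S:=S+\log\ell .
\]

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{stab} and \eqref{decay}, and let $\beta>0$ and $0<\rho_*<\rho_{cp}$.
Assume one of the following:
\begin{itemize}
\item[(a)] $d\leq3$;
\item[(b)] $V$ is strictly stable;
\item[(c)] $\rho_*<c_0$, for a suitable $c_0=c_0(d,\beta,V,\bar n)>0$.
\end{itemize}
Then there are $C$ and $\ell_0$ such that, for all $\ell\geq\ell_0$, all $1\leq N\leq\rho_*|\La|$ and all the
boundary conditions above,
\begin{equation}\label{mainbound}
\Big|\frac1{|\La|}\log Z^\#_{\beta,\La,N}+\beta f_\beta\Big(\frac N{|\La|}\Big)\Big|\leq C\,\frac{S(\ell)+\log\ell}{|\La|}.
\end{equation}
In particular, if $d\geq2$ and $\alpha>1$, the error is at most $C|\partial\La|/|\La|$.
\end{theorem}

The restriction on the dimension in (a) is necessary, even for finite range.

\begin{theorem}\label{counter}
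Let $d\geq4$, $\beta>0$, and let $g$ be any positive function with $g(\ell)\to0$ as $\ell\to\infty$.
There are a stable potential of finite range with $\rho_{cp}=\infty$, a density $\rho>0$ and a sequence
$\ell_j\to\infty$ such that, for $\La=\La(\ell_j)$ and $N=\lfloor\rho|\La|\rfloor$,
\[
\frac1{|\La|}\log Z^0_{\beta,\La,N}+\beta f_\beta\Big(\frac N{|\La|}\Big)\leq-g(\ell_j).
\]
\end{theorem}

Neither term on the right of \eqref{mainbound} can be reduced. The logarithm is present for $V=0$, by Stirling's formula.
For the other term we have:

\begin{prop}\label{sharp}
Let $d\geq1$ and $\alpha>0$. Let $V(q)=+\infty$ for $|q|<1$ and $V(q)=-|q|^{-d-\alpha}$ otherwise.
For $\beta$ large enough there are $c,\rho_1>0$ such that, for $\ell$ large and $0<\rho=N/|\La|\leq\rho_1$,
\[
\frac1{|\La|}\log Z^0_{\beta,\La,N}+\beta f_\beta(\rho)\leq-c\rho^2\frac{S(\ell)}{|\La|}.
\]
\end{prop}

To state the moment bound, let $\ell\geq2R$ and divide $\La$ into $L^d$ congruent cubes $\Delta_x$,
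$x\in\LL:=\{0,\dots,L-1\}^d$, with any side length in $[R,2R]$. We call them \emph{cells}, and we identify
$A\subset\LL$ with the union of its cells. Let $n_x$ be the number of particles in $\Delta_x$, and put
\[
\NN(A):=\sum_{x\in A}n_x,\qquad \En(A):=\sum_{x\in A}n_x\log n_x\qquad(0\log0:=0).
\]

\begin{theorem}\label{ruelle}
Assume \eqref{stab}, \eqref{decay}, and (a) or (b). For all $\beta,z_*>0$ there are $c,C>0$, independent of
$\La$ and of the boundary condition, such that
\[
\EE_z\,e^{c\,\En(A)}\leq e^{C|A|}\qquad\text{for all }0<z\leq z_*\text{ and all }A\subset\LL.
\]
\end{theorem}

For superstable potentials with zero boundary conditions this follows from \cite{R2}. The main point is case (a).

\begin{remark}
For periodic boundary conditions, finite range and small density, the bound $C/|\La|$ of \cite{PT2}
(which holds once the Stirling correction is subtracted) is stronger than \eqref{mainbound}, and we do not improve it.
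At phase coexistence one expects a cost of surface order on the torus too, but we prove the optimality of $S(\ell)$
only for zero boundary conditions.
\end{remark}

\section{Preliminaries and strategy of proof of Theorem \ref{main}}\label{strategy}

\subsection{Preliminaries}
Until the end of Section \ref{optimal}, the constants $C,c>0$ may change from line to line. They never depend on
$\ell$, $N$, the configuration, the boundary condition, or the activity $z\in(0,z_*]$. We often omit the indices $\#,\beta,\La$.

Let $\|x-y\|$ be the supremum distance on $\LL$, computed modulo $L$ in the periodic case.
Put $\BB(x,r):=\{y\in\LL:\|x-y\|\leq r\}$ and $\psi(k):=(1+k)^{-d-\alpha}$. Then
\begin{equation}\label{tail}
|\BB(x,r)|\leq(2r+1)^d,\qquad\sum_{y:\,\|x-y\|\geq k}\psi(\|x-y\|)\leq C(1+k)^{-\alpha}.
\end{equation}
Stability gives $V\geq-2B$. Hence, for $q\in\Delta_x$ and $q'\in\Delta_y$,
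\begin{equation}\label{cellbounds}
\begin{gathered}
U(q)\geq-C,\qquad V^\#_-(q-q')\leq C\psi(\|x-y\|),\\
|V^\#(q-q')|\leq C\psi(\|x-y\|)\quad\text{if }\|x-y\|\geq2.
\end{gathered}
\end{equation}
Here $V^\#_-$ is the negative part of $V^\#$. On the torus, the images other than the nearest one contribute
$O(L^{-d-\alpha})$, which is at most $C\psi(\|x-y\|)$. Moreover,
\begin{equation}\label{stab2}
H_2(\om)\geq-C|\om|,\qquad\text{and in case (b)}\quad H_2(\om)\geq\delta\sum_{\{q,q'\}\subset\om}V^\#_-(q-q')-C|\om|.
\end{equation}
Only the periodic case needs a comment. Apply \eqref{stab} to $m^d$ periodic copies of a configuration of finite
energy, divide by $m^d$ and let $m\to\infty$. This gives $H_2(\om)+\frac12|\om|\sum_{k\neq0}V(k\ell)\geq-B|\om|$.
For the second inequality do the same with $V-\delta V_-$, whose periodization is at most $V^\#-\delta V^\#_-$.

We need three standard tools. First, $\nu_z$ factorizes over disjoint regions, and for $F,G\geq0$
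\begin{equation}\label{conv}
\int\sum_{\eta\subset\om}F(\eta)G(\om\setminus\eta)\,\nu_z(d\om)=\int F\,d\nu_z\int G\,d\nu_z.
\end{equation}
Second, by the Hardy--Littlewood maximal inequality, a sequence $a_j\geq0$, $j\in\Z$, with sum $T$ satisfies
\begin{equation}\label{HL}
\Big|\Big\{i\in\Z:\sum_{|j-i|\leq k}a_j>\lambda k\text{ for some integer }k\geq1\Big\}\Big|\leq\frac{9T}\lambda\qquad(\lambda>0).
\end{equation}
Third, there is the Mayer expansion with the tree-graph inequality \cite{R1,PU}. Let $f:=e^{-\beta V^\#}-1$, so that
$\int_\La|f(q-q')|dq'\leq C$. There is $u_0>0$ such that for every measurable $u:\La\to[0,u_0]$
\begin{equation}\label{mayer}
\log\int e^{-\beta H_2(\om)}\prod_{q\in\om}u(q)\,\nu_1(d\om)=\sum_{n\geq1}\frac1{n!}\int_{\La^n}\varphi_n\prod_{i=1}^nu(q_i)\,dq_i .
\end{equation}
Here $\varphi_1=1$, $\varphi_2=f(q_1-q_2)$, and $|\varphi_n|\leq C^n\sum_T\prod_{\{i,j\}\in T}|f(q_i-q_j)|$, the sum being over the
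$n^{n-2}$ trees on $\{1,\dots,n\}$.

\subsection{Strategy of the proof of Theorem \ref{main}}
We first fix the range of activities. Hypotheses (a), (b) and (c) enter only through the next lemma.

\begin{lemma}\label{range}
Under the hypotheses of Theorem \ref{main} there are $\rho'\in(\rho_*,\rho_{cp})$ and $0<z_0<z_*$ such that
\begin{gather}
\EE_z\,e^{\NN(A)}\leq e^{C|A|}\qquad\text{for all }z\leq z_*,\ A\subset\LL,\label{M}\\
p(z_*)-p(z_0)>\rho'\log(z_*/z_0).\label{slope}
\end{gather}
\end{lemma}

\begin{proof}
In cases (a) and (b), Theorem \ref{ruelle} gives \eqref{M} for every $z_*$, since $n\leq cn\log n+C$.
Take $\rho_*<\rho'<\rho''<\rho_{cp}$ and $z_0=1$. As $p(z_*)\geq s(\rho'')+\rho''\log z_*$, \eqref{slope} holds for $z_*$ large.

In case (c) take $z_*$ small, and subtract \eqref{mayer} with $u=ze^{-\beta U}$ from \eqref{mayer} with
$u=ze^{-\beta U+\1_A}$. Only terms with some $q_i$ in $A$ remain. Their sum is at most
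$\vol(A)\sum_n(Cz)^nn^{n-1}/n!\leq C|A|$, which proves \eqref{M}. By \eqref{legendre} we have $p(z_*)>0$, and
$p(z_0)\leq z_0e^{\beta B}$ by stability. So the left side of \eqref{slope} is positive for some $z_0<z_*$.
We let $c_0=\rho'\in(0,\rho_{cp})$ be small enough for \eqref{slope} to hold.
\end{proof}

The identity $\log Z_k=\log\Xi(z)-k\log z+\log\PP_z(|\om|=k)$ splits the error into a grand canonical term
and the cost of fixing the number of particles. For the latter there is no local limit theorem at a phase transition.
We therefore tune $z$ by the \emph{median} of $|\om|$ and show that the law of $|\om|$ cannot be too small near its median.

\begin{prop}\label{pI1}
If \eqref{M} holds, then for $\ell$ large
\[
\II_1:=\sup_{0<z\leq z_*}\big|\log\Xi^\#_\La(z)-|\La|p(z)\big|\leq CS.
\]
\end{prop}

\begin{prop}\label{pI2}
If \eqref{M} holds, there is $C_*$ with the following property. For $\ell$ large, $z\leq z_*$, and any integer $M$
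with $\PP_z(|\om|\leq M)=\frac12$,
\[
\II_2:=-\log\PP_z\big(\big||\om|-M\big|\leq C_*\bar S\big)\leq C\bar S.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=N/|\La|$. The function $p(z)-\rho\log z$ is convex in $\log z$, and by \eqref{slope} it is larger at $z_*$
than at $z_0$. So the infimum in \eqref{legendre} may be restricted to $z\leq z_*$. From $Z_N\leq z^{-N}\Xi(z)$ we get
\[
\log Z_N\leq|\La|s(\rho)+\II_1\leq|\La|s(\rho)+CS.
\]

For the lower bound let $M:=N+\lceil C_*\bar S\rceil$. For $\ell$ large, $M+C_*\bar S\leq\rho'|\La|$, and
by \eqref{slope} and Proposition \ref{pI1}
\[
\PP_{z_*}(|\om|\leq M)\leq(z_*/z_0)^{\rho'|\La|}\,\Xi(z_0)/\Xi(z_*)<\tfrac12 .
\]
The probability $\PP_z(|\om|\leq M)$ is continuous in $z$ and tends to $1$ as $z\to0$. Hence it equals $\frac12$ for
some $z\leq z_*$. By Proposition \ref{pI2} there is an integer $k\in[N,M+C_*\bar S]$ with
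$\PP_z(|\om|=k)\geq e^{-C\bar S}$. Then Proposition \ref{pI1} and \eqref{legendre} give
\begin{equation}\label{goodk}
\log Z_k\geq|\La|p(z)-k\log z-C\bar S\geq|\La|s(k/|\La|)-C\bar S.
\end{equation}

It remains to delete $k-N\leq C\bar S$ particles. Let $Z^{int}_j:=j!\,|\La|^{-j}Z_j$. If $|\om|=j$ and $H(\om)<\infty$,
then by \eqref{cellbounds} and \eqref{stab2}
\[
\frac1j\sum_{q\in\om}H(\om\setminus\{q\})=H(\om)-\frac2jH_2(\om)-\frac1j\sum_{q\in\om}U(q)\leq H(\om)+C.
\]
Jensen's inequality yields $Z^{int}_{j-1}\geq e^{-\beta C}Z^{int}_j$. By \eqref{goodk}, Stirling's formula and the
Lipschitz continuity of $s^{int}$,
\[
\log Z^{int}_N\geq\log Z^{int}_k-C\bar S\geq|\La|s^{int}(k/|\La|)-C\bar S\geq|\La|s^{int}(\rho)-C\bar S.
\]
Since $\log(|\La|^N/N!)\geq|\La|\rho(1-\log\rho)-C\log\ell$, this proves \eqref{mainbound}.
\end{proof}

\section{Moment bounds without superstability}\label{moments}

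As in \cite{R2}, we consider the largest overcrowded ball around a cell and empty it. In \cite{R2} the gain comes
from the energy. Here it comes from the entropy $\En$, so we must show that the ball can be emptied at a small cost in energy.
For $d\leq3$ we do this by a gradual random thinning, an analogue of the IMS localization formula \cite{CFKS}.
Its error is quadratic in the gradient of the cutoff.

\begin{lemma}\label{removal}
Assume (a) or (b). For every sufficiently large $K$ there is an integer $r_0\geq1$ with the following property.
Let $x_0\in\LL$, let $r\geq r_0$ be an integer, and let $\om$ have finite energy and satisfy
\begin{equation}\label{hyp}
\En(\BB(x_0,u))\leq Ku^d\qquad\text{for all integers }u>r.
\end{equation}
Then there is $\om'\subset\om$ which has no particle in $\BB(x_0,r)$, agrees with $\om$ outside $\BB(x_0,2r)$, and satisfies
$\beta H(\om')\leq\beta H(\om)+Kr^d/8$.
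\end{lemma}

\begin{proof}
Write $\BB_u:=\BB(x_0,u)$, and $j(q):=\|x-x_0\|$ for $q\in\Delta_x$. The constants $C$ below do not depend on $K$.
The symbol $o(r^d)$ refers to $r\to\infty$ at fixed $K$, uniformly in $\om$, $x_0$ and $\La$.
Separating the cells with $n_x\leq\sqrt K$ from the others, we obtain from \eqref{hyp}
\begin{equation}\label{count}
\NN(\BB_u)\leq\kappa u^d\quad(u>r),\qquad\kappa:=3^d\sqrt K+2K/\log K.
\end{equation}
We shall construct a random $\om'\subset\om$, empty in $\BB_r$ and equal to $\om$ outside $\BB_{2r}$, whose mean energy satisfies
\begin{equation}\label{scheme}
\mathrm E\,H_2(\om')\leq H_2(\om)+C\NN(\BB_{2r})+\sum_{\{q,q'\}\subset\om}V^\#_-(q-q')\,\gamma(q,q').
\end{equation}
Here $0\leq\gamma\leq C$, and $\gamma$ vanishes unless $q$ or $q'$ is in $\BB_{2r}$.
By \eqref{count}, the pairs with a particle outside $\BB_{3r}$ contribute to the last sum at most
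\[
C\kappa r^d\sum_{m\geq0}\kappa(2^mr)^d\psi(2^mr)\leq C\kappa^2r^{d-\alpha}.
\]
Let $\Sigma$ be the contribution of the pairs inside $\BB_{3r}$. It suffices to show that $\Sigma=o(r^d)$.
Indeed, since $U\geq-C$, some realization then has $H(\om')\leq H(\om)+C\kappa r^d+o(r^d)$, and $\kappa/K\to0$ as $K\to\infty$.

\smallskip
\emph{Case (a).} Call a cell, and its particles, \emph{heavy} if $n_x>\log r$. For $0\leq j\leq3r$ let $a_j$ be the number
of heavy particles with $j(q)=j$, and let $a_j=0$ for the other $j$. By \eqref{hyp},
\begin{equation}\label{T}
T:=\sum_ja_j\leq\frac{K(3r)^d}{\log\log r}.
\end{equation}
Let $G$ be the set of $i\in\{r,\dots,2r-1\}$ such that $\sum_{|j-i|\leq k}a_j\leq18kT/r$ for all $k\geq1$.
By \eqref{HL}, $|G|\geq r/2$. Define
\[
\theta_j:=\frac\pi2\,\frac{|\{i\in G:i<j\}|}{|G|},\qquad\theta(q):=\theta_{j(q)}.
\]
Then $\theta_j=0$ for $j\leq r$, $\theta_j=\pi/2$ for $j\geq2r$, and $|\theta_j-\theta_k|\leq\pi\min\{1,|j-k|/r\}$.

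Let $\om'$ contain each $q\in\om$ independently with probability $\sin\theta(q)$. Define $\om''\subset\BB_{2r}$ in the
same way with $\cos\theta(q)$. Then
\begin{align*}
\mathrm E\,H_2(\om')+\mathrm E\,H_2(\om'')&=\sum_{\{q,q'\}\subset\om}V^\#(q-q')\cos\big(\theta(q)-\theta(q')\big)\\
&\leq H_2(\om)+\frac12\sum_{\{q,q'\}\subset\om}V^\#_-(q-q')\big(\theta(q)-\theta(q')\big)^2.
\end{align*}
By stability, $H_2(\om'')\geq-C\NN(\BB_{2r})$. So \eqref{scheme} holds with $\gamma=\frac12(\theta(q)-\theta(q'))^2$.

Let $\alpha':=\min\{\alpha/2,1\}$. The pairs in which some particle is not heavy contribute to $\Sigma$ at most
\[
C\NN(\BB_{3r})\log r\ \sup_x\sum_y\psi(\|x-y\|)\big(\|x-y\|/r\big)^{\alpha'}\leq C\kappa r^{d-\alpha'}\log r .
\]
Since $\psi$ is decreasing, the heavy pairs contribute at most
\begin{equation}\label{heavy}
C\sum_{j,k}a_ja_k\,\psi(|j-k|)(\theta_j-\theta_k)^2.
\end{equation}
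Fix $j$ and $m\geq1$, and consider the $k$ with $2^{m-1}\leq|j-k|<2^m$. If $\theta_k\neq\theta_j$ for one of them,
then some $i\in G$ has $|i-j|\leq2^m$. In that case the sum of $a_k$ over all these $k$ is at most $18\cdot2^{m+1}T/r$.
Thus \eqref{heavy} is bounded by
\[
C\sum_{m:\,2^m\leq6r}T\,\frac{2^mT}r\,2^{-m(d+\alpha)}\,\frac{4^m}{r^2}
=\frac{CT^2}{r^3}\sum_{m:\,2^m\leq6r}2^{m(3-d-\alpha)}\leq\frac{CT^2}{r^d}.
\]
The last inequality uses $d\leq3$. By \eqref{T}, the right side is $o(r^d)$.

\smallskip
\emph{Case (b).} Let $\phi(q):=\min\{1,(2-j(q)/r)_+\}^{d+\alpha}$. Take $u$ uniform in $(0,1)$, and put
$\eta:=\{q\in\om:\phi(q)>u\}$ and $\om':=\om\setminus\eta$. Bound $H_2(\eta)$ from below by the second inequality in
\eqref{stab2}, and each pair term between $\eta$ and $\om'$ by $-V^\#_-$. Averaging over $u$ gives \eqref{scheme} with
\[
\gamma(q,q')=\big(|\phi(q)-\phi(q')|-\delta\min\{\phi(q),\phi(q')\}\big)_+.
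\]
For $0\leq t\leq t'$ we have $(t')^{d+\alpha}-(1+\delta)t^{d+\alpha}\leq C(t'-t)^{d+\alpha}$, because the left side is positive
only when $t'\leq C(t'-t)$. Hence $\gamma\leq C(\|x-y\|/r)^{d+\alpha}$ for $q\in\Delta_x$, $q'\in\Delta_y$, and
$\Sigma\leq Cr^{-d-\alpha}\NN(\BB_{3r})^2\leq C\kappa^2r^{d-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruelle}]
For every $W\subset\LL$ and $z\leq z_*$,
\begin{equation}\label{entropy}
\int_{\eta\subset W}e^{\En_\eta(W)/2}\,\nu_z(d\eta)\leq\Big(\sum_{n\geq0}\frac{(z_*(2R)^d)^n\,n^{n/2}}{n!}\Big)^{|W|}=:e^{C_1|W|},
\end{equation}
where $\En_\eta$ is $\En$ evaluated on $\eta$. Fix $K\geq8\cdot5^dC_1$ and $r_0$ as in Lemma \ref{removal}.

Given $\om$ and $x\in A$, let $r(x)$ be the largest integer $r\geq1$ with $\En(\BB(x,r))>Kr^d$, or $0$ if there is none.
Call $x$ \emph{bad} if $r(x)\geq r_0$. If $x$ is not bad, then $n_x\log n_x\leq Kr_0^d$.
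Go through the bad cells in order of decreasing $r(x)$, breaking ties by a fixed rule. Select $x$ if $\BB(x,2r(x))$ is disjoint
from the corresponding balls of the cells already selected. This produces a family $\mathcal F(\om)=\{(x_i,r_i)\}$, with
$r_i=r(x_i)$, such that the balls $\BB(x_i,4r_i)$ cover the bad cells. By the maximality of $r_i$,
\begin{equation}\label{cover}
\En(A)\leq Kr_0^d|A|+4^dK\sigma,\qquad\sigma=\sigma(\mathcal F):=\sum_ir_i^d.
\end{equation}

Fix a family $\mathcal F$ and let $W:=\bigcup_i\BB(x_i,2r_i)$, so that $|W|\leq5^d\sigma$.
Suppose that $\mathcal F(\om)=\mathcal F$ and $H(\om)<\infty$. Condition \eqref{hyp} passes to subconfigurations, so we can apply
Lemma \ref{removal} to the balls one after the other. The set $\eta\subset W$ of removed particles satisfies
$\En_\eta(W)\geq K\sigma$ and $\beta H(\om\setminus\eta)\leq\beta H(\om)+K\sigma/8$. Therefore
\[
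\1_{\{\mathcal F(\om)=\mathcal F\}}\,e^{-\beta H(\om)}\leq
e^{-3K\sigma/8}\sum_{\eta\subset\om\cap W}e^{\En_\eta(W)/2}e^{-\beta H(\om\setminus\eta)}.
\]
By \eqref{conv} and \eqref{entropy}, $\PP_z(\mathcal F(\om)=\mathcal F)\leq e^{-K\sigma/4}$.
With $c:=4^{-d}/8$, \eqref{cover} now gives
\[
\EE_z\,e^{c\En(A)}\leq e^{cKr_0^d|A|}\sum_{\mathcal F}e^{-K\sigma(\mathcal F)/8}
\leq e^{cKr_0^d|A|}\Big(1+\sum_{r\geq1}e^{-Kr^d/8}\Big)^{|A|}.\qedhere
\]
\end{proof}

\section{Estimate for $\II_1$}\label{secI1}

In this section we combine the corridor construction of \cite{F} with a bound on second moments, in the spirit of \cite{JLM}.
We use \eqref{M} only through $\EE_z\,n_x^2\leq C$.

\begin{proof}[Proof of Proposition \ref{pI1}]
Let $H,H'$ be two Hamiltonians in the same box, with grand canonical partition functions $\Xi,\Xi'$. Let $D$ be a set of cells,
and suppose that $H'(\om\setminus D)\leq H(\om)+X(\om)$ for all $\om$. Then
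$e^{z\vol(D)}\Xi'\geq\int e^{-\beta H'(\om\setminus D)}\nu_z(d\om)$, so by Jensen's inequality
\begin{equation}\label{compare}
\log\Xi'\geq\log\Xi-z\vol(D)-\beta\,\EE X,
\end{equation}
with the expectation taken in the Gibbs measure of $H$. By \eqref{cellbounds}, each Hamiltonian used below satisfies
\begin{equation}\label{delete}
H(\om\setminus D)\leq H(\om)+C\sum_{x\in D}\sum_y\psi(\|x-y\|)n_xn_y,
\end{equation}
and the last term has mean at most $C|D|$.

Let $D_0$ be the set of cells touching $\partial\La$, and $b(x):=\min_{y\in D_0}|x-y|$. Then
\begin{equation}\label{sumS}
|D_0|\leq\sum_{x\in\LL}(1+b(x))^{-\alpha}\leq CL^{d-1}\sum_{j=1}^Lj^{-\alpha}\leq CS.
\end{equation}
Suppose that $\om$ has no particle in $D_0$. Then $H^\#(\om)$ is $H^0(\om)$ plus interactions with particles, or periodic images,
located outside $\La$. By \eqref{decay} and $2n_xn_y\leq n_x^2+n_y^2$, these are bounded in absolute value by
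\begin{equation}\label{wall}
C\sum_x(1+b(x))^{-\alpha}n_x^2,
\end{equation}
which has mean at most $CS$. Applying \eqref{compare} and \eqref{delete} in both directions, we get
$|\log\Xi^\#_\La-\log\Xi^0_\La|\leq CS$.

Next divide $\La(2\ell)$ into $2^d$ translates of $\La(\ell)$, each with its cells. Let $H$ be the Hamiltonian of $\La(2\ell)$
with zero boundary conditions, and let $H'$ be obtained from it by dropping the interactions between different translates.
Let $D$ be the union of the translates of $D_0$. On configurations avoiding $D$, the dropped terms are bounded by the
sum of \eqref{wall} over the translates. Both Gibbs measures satisfy $\EE\,n_x^2\leq C$, so as before
\[
\big|\log\Xi^0_{\La(2\ell)}-2^d\log\Xi^0_{\La(\ell)}\big|\leq CS(\ell).
\]
Summing over dyadic scales,
\[
\big|\ell^{-d}\log\Xi^0_{\La(\ell)}-p(z)\big|\leq C\sum_{m\geq0}\frac{S(2^m\ell)}{(2^m\ell)^d}\leq C\frac{S(\ell)}{\ell^d}.\qedhere
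\]
\end{proof}

\section{Estimate for $\II_2$}\label{secI2}

We take two independent configurations, one above and one below the median, and exchange their parts on one side of a hyperplane.
(For swapping arguments in other models see \cite{Sh}.) As the hyperplane crosses the box, the particle number passes near $M$.
The position where this happens is random, so the cost of a cut must be controlled throughout the box.

For $t\in\{0,\dots,L-1\}$ let $\Gamma_t:=\{x\in\LL:x_1=t\}$ be the $t$-th \emph{layer}, and put
\[
D_t:=\Gamma_0\cup\Gamma_t,\qquad I_t:=\{x:0<x_1<t\},\qquad J_t:=\{x:x_1>t\}.
\]
Let $(\om,\om')$ have law $\PP_z\otimes\PP_z$. In this section $n_x$ and $\NN$ refer to $\om\cup\om'$.
By independence they still satisfy \eqref{M}, with a constant that we call $C_2$. Define
\[
X_t:=\sum_{(x,y)\notin(I_t\times I_t)\cup(J_t\times J_t)}\psi(\|x-y\|)\,n_xn_y .
\]
The diagonal terms show that $\NN(D_t)\leq X_t$.

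\begin{lemma}\label{cuts}
There is $C_3$ such that, for $\ell$ large, the following holds with probability at least $7/8$.
For every $u\in\{0,\dots,L-1\}$ there is $t$ such that $X_t\leq C_3\bar S$ and the layers from $u$ to $t$, both included,
contain at most $C_3\bar S$ particles.
\end{lemma}

\begin{proof}
\emph{The case $d\geq2$.} Let $\Gamma$ be a layer and $\lambda:=|\Gamma|^{-1/2}$. Expanding the product and using $n^2\leq e^n$,
\[
\EE\prod_{x\in\Gamma}(1+\lambda n_x^2)\leq\sum_{A\subset\Gamma}\lambda^{|A|}e^{C_2|A|}\leq\exp\big(\lambda e^{C_2}|\Gamma|\big).
\]
If $\lambda n_x^2\leq1$ for all $x\in\Gamma$, the product is at least $\exp(\frac\lambda2\sum_\Gamma n_x^2)$.
So the probability that $\sum_\Gamma n_x^2>(2e^{C_2}+2)|\Gamma|$ is at most
\[
e^{-|\Gamma|^{1/2}}+|\Gamma|\,e^{C_2-|\Gamma|^{1/4}}=o(1/L).
\]
Hence, with probability tending to one, all layers satisfy $\NN(\Gamma)\leq\sum_\Gamma n_x^2\leq CL^{d-1}$.
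For a pair occurring in $X_t$, both $x$ and $y$ are within distance $\|x-y\|$ of $D_t$. By \eqref{tail}, for every $t$,
\[
X_t\leq C\sum_xn_x^2\big(1+\operatorname{dist}(x,D_t)\big)^{-\alpha}\leq CL^{d-1}\sum_{j=1}^Lj^{-\alpha}\leq CS.
\]
We take $t=u$.

\smallskip
\emph{The case $d=1$.} For a pair occurring in $X_t$, a shortest path from $x$ to $y$ meets $0$ or $t$.
Grouping the pairs by dyadic distance, we get $X_t\leq C(Y_0+Y_t)$, where
\[
Y_t:=\sum_{m\geq0:\,2^m\leq2L}2^{-m(1+\alpha)}\,\NN(\BB(t,2^m))^2 .
\]
Since $\sum_{2^m\leq2L}2^{m(1-\alpha)}\leq CS$, we have $\EE Y_0\leq CS$. So $Y_0\leq CS$ with probability at least $15/16$.

Let $w:=\lceil\log L\rceil$ and $K:=3C_2+2$. By \eqref{M}, outside an event of probability at most
$L\sum_{k\geq w}e^{-2k}=o(1)$, we have $\NN(\BB(x,k))\leq Kk$ for all $x$ and all $k\geq w$.
Given $u$, apply \eqref{HL} with $\lambda=18K$ to the occupation numbers in $\BB(u,2w)$, whose sum is at most $2Kw$.
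At most $w$ sites are exceptional, while at least $w+1$ values $t\in\LL$ satisfy $|t-u|\leq w$.
For one of them, therefore, $\NN(\BB(t,k))\leq18Kk$ for $1\leq k\leq w$, and hence for all $k\geq1$.
Then $Y_t\leq CS$, and there are at most $Kw$ particles between $u$ and $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pI2}]
Write $\om_A$ for the part of $\om$ in $A$, and put
\[
\xi_t:=\om_{I_t}\cup\om'_{J_t},\qquad\xi'_t:=\om'_{I_t}\cup\om_{J_t}.
\]
By \eqref{cellbounds}, $H(\om_{I_t})+H(\om_{J_t})\leq H(\om)+CX_t$, and likewise for $\om'$.
The sets $I_t$ and $J_t$ are at distance at least $2$, also on the torus. So \eqref{cellbounds} also bounds the interactions
created by the exchange, and
\begin{equation}\label{swap}
H(\xi_t)+H(\xi'_t)\leq H(\om)+H(\om')+CX_t.
\end{equation}

With probability at least $\frac14-\frac18$, the event of Lemma \ref{cuts} occurs and $|\om'|\leq M<|\om|$.
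The numbers $m_u:=|\om_{\{x_1<u\}}|+|\om'_{\{x_1\geq u\}}|$ then satisfy $m_0\leq M<m_L$.
Choose $u$ with $m_u\leq M<m_{u+1}$, and then $t$ as in the lemma. Each of
$|M-m_u|$, $|m_u-m_t|$ and $|m_t-|\xi_t||$ is at most $C_3\bar S$.
Put $C_*:=3C_3$. We conclude that for some deterministic $t$ the event
\[
G:=\big\{X_t\leq C_3\bar S,\ \big||\xi_t|-M\big|\leq C_*\bar S\big\}
\]
has probability at least $1/(8L)$.

Exchanging $\om_{J_t}$ and $\om'_{J_t}$ preserves $\nu_z\otimes\nu_z$. Using \eqref{swap} and integrating freely over the
particles in $D_t$, we find
\[
\frac{\Xi^2}{8L}\leq\int_Ge^{-\beta H(\om)-\beta H(\om')}\,d(\nu_z\otimes\nu_z)
\leq e^{C\bar S}\,e^{2z\vol(D_t)}\,\Xi^2\,e^{-\II_2}.
\]
Since $\vol(D_t)+\log(8L)\leq C\bar S$, the proposition follows.
\end{proof}

\section{Optimality of the rate}\label{optimal}

\begin{proof}[Proof of Proposition \ref{sharp}]
The potential has a hard core and a summable tail, so it is strictly stable.
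Let $v(q):=\vol\{q'\in\La:q'+q\notin\La\}$. It lies between $\ell^d\min\{1,|q|/\ell\}$ and $d$ times this number.
Since $f=-1$ on the core and $f\geq\beta|q|^{-d-\alpha}$ outside it, $\int fv\geq(c\beta-C)S$, with $c,C$ independent of $\beta$.
Fix $\beta$ so large that $\int fv\geq2S$. We also have $\int|f|v\leq CS$.

For small $z$, \eqref{mayer} and its infinite volume limit give
\[
|\La|p(z)-\log\Xi^0_\La(z)=\sum_{n\geq2}\frac{z^n}{n!}\int_{(\La\times\R^{d(n-1)})\setminus\La^n}\varphi_n\,dq_1\cdots dq_n .
\]
The term $n=2$ equals $\frac12z^2\int fv$. On the domain of integration, every tree has an edge with one end in $\La$ and the
other outside. So the $n$-th term is at most $(Cz)^n\frac{n^{n-1}}{n!}\int|f|v$ in absolute value.
Hence the sum is at least $z^2S/2$ for small $z$.

For small $\rho$, the infimum in \eqref{legendre} is attained at $z=e^{-s'(\rho)}$, which is comparable to $\rho$. At this $z$,
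\[
\log Z^0_N\leq\log\Xi^0_\La(z)-N\log z\leq|\La|s(\rho)-c\rho^2S.\qedhere
\]
\end{proof}

\section{Slow convergence in dimension four and higher}\label{slow}

In this section $d\geq4$, the boundary conditions are zero, and $C,c>0$ depend only on $d$.

We construct a potential under which the particles form clusters and the clusters form trees. The leaves of a tree are
favourable, but they generate a flow which grows at each branching and has to be absorbed by a root.
We show that allowing roots on an arbitrarily small set of relative positions raises the pressure by a fixed amount.
Such a change is invisible in a box of given size, and Theorem \ref{counter} follows by iteration.
The trees are inspired by branched transport \cite{X}, and the coding of labels by distances is the usual Sidon set device.

\subsection{The trees}

\begin{lemma}\label{trees}
For every $h\geq1$ there is a rooted tree $T_h$ with $M=2^{dh}$ leaves and the following properties.
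Its vertices are distinct points of $\Z^d\cap[0,3\cdot2^{h+1})^d$, and adjacent vertices are at distance at most $5$.
Each vertex has $0$, $1$ or $2^d$ children. The number $M_v$ of leaves in the subtree of $v$ is the same for siblings, and
\begin{equation}\label{mass}
\sum_{v\in T_h}M_v^{2/3}(1+\log M_v)\leq CM.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq j\leq h$, the nodes of level $j$ are the $2^{d(h-j)}$ points of $(0,2^{h+1})^d$ whose coordinates are odd multiples of $2^j$.
Join each node $x$ of level $j\geq1$ to the nodes $x+2^{j-1}\sigma$, $\sigma\in\{\pm1\}^d$, by lattice paths of length $d2^{j-1}$
which change the coordinates one after the other. Regarding the interior vertices of different paths as distinct, we obtain a
tree, rooted at the node of level $h$, and a map from it to $\Z^d$.

Every site on a path issued from level $j$ has at least $d-1$ coordinates of $2$-adic valuation $j$ or $j-1$.
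So a site is visited by paths from at most two levels. Paths from different nodes of the same level are disjoint.
Thus at most $2^{d+1}\leq3^d$ vertices are mapped to a site $x$, and we move them to distinct points of $3x+\{0,1,2\}^d$.

At most $d2^j2^{d(h-j)}$ vertices have $M_v=2^{dj}$. So the sum in \eqref{mass} is at most
$CM\sum_j(1+j)2^{j(1-d/3)}$, and this series converges because $d>3$.
\end{proof}

The \emph{species} $a$ of a vertex $v$ consists of three data: its residue modulo $21\Z^d$, the vector $y_a$ from $v$ to its parent
(absent for the root), and the set $I_a$ of vectors from $v$ to its children. Note that $y_a\notin I_a$.
The species occurring in the trees $T_h$, $h\geq1$, form a finite set, which we write as $\Sp=\{1,\dots,|\Sp|\}$.
Each species is a \emph{leaf}, a \emph{root} or \emph{inner}. Put $k_a:=|I_a|$ and
\[
(\lambda_a,\mu_a):=\begin{cases}(1,0)&\text{for a leaf},\\ (0,k_a^{-1/2})&\text{for a root},\\
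(k_a+k_a^{4/3})^{-1/2}\,(k_a^{2/3},1)&\text{for an inner species}.\end{cases}
\]
Then
\begin{equation}\label{weights}
\lambda_a^2+k_a\mu_a^2=1\quad\text{for all }a,\qquad\lambda_a^{3/2}=k_a\mu_a^{3/2}\quad\text{for inner }a.
\end{equation}

\subsection{The potential}
Let $(\e_a)$ be the standard basis of $\Z^\Sp$, let $D:=10^{|\Sp|+1}$, and define the additive map
\[
\pi:\Z^d\times\Z^\Sp\to10\Z^d,\qquad\pi(x,\mathbf c):=Dx+\Big(\sum_a\mathbf c_a10^a,0,\dots,0\Big).
\]
If $|\mathbf c|\leq3$, then $\pi(x,\mathbf c)=0$ only for $(x,\mathbf c)=0$.
A \emph{label} is either $0$ or a pair $(x,\e_b-\e_a)$ with $x\neq0$ and $a\neq b$.
If $-y_a\in I_b$ and $a\neq b$, the two labels $\pm(y_a,\e_b-\e_a)$ are called \emph{bonds of type} $(a,b)$.
The type of a bond is unique, because $y_a\notin I_a$.

Let $R:=20D$, let $\eps\in(0,1)$, and let $w:[0,1]\to[0,1]$ be measurable. Put $V_w(q):=0$ for $|q|>R$.
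For $|q|\leq R$ put $V_w(q):=+\infty$, unless $q=\pi(l)+\xi$ for a label $l$ and some $|\xi|\leq1$.
In that case $l$ is unique, and
\[
V_w(q):=\begin{cases}
2&\text{if }l=0,\\
0&\text{if $l\neq0$ is not a bond},\\
-2\lambda_a\mu_b\,w(|\xi|)&\text{if $l$ has type $(a,b)$ and $b$ is a root},\\
+\infty&\text{if $l$ has type $(a,b)$, both are inner, and $|\xi|>\eps$},\\
-2\lambda_a\mu_b&\text{if $l$ has type $(a,b)$, in all other cases}.
\end{cases}
\]
This potential is even and has finite range.

In a configuration of finite energy, each ordered pair of particles within distance $R$ has a label.
If three particles are mutually within distance $R$, then $l_{12}+l_{23}=l_{13}$. Indeed,
$\pi(l_{12}+l_{23}-l_{13})$ lies in $10\Z^d$ and has norm at most $3$.
In particular, having label $0$ is an equivalence relation. We call its classes \emph{clusters} and write $n_v$ for the size
of the cluster $v$. Clusters have diameter at most $1$ and mutual distance at least $9$.
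If one pair of particles from two clusters has a bond label, then all such pairs have the same label and are within distance $6D$.
We then say that the two clusters are \emph{bonded}.

\begin{lemma}\label{decode}
In a configuration of finite energy one can assign a species $a(v)$ to each cluster, and call one end of each bond the child
and the other the parent, so that:
\begin{itemize}
\item[(i)] a bond with child $u$ and parent $v$ has type $(a(u),a(v))$;
\item[(ii)] each cluster $v$ has at most one parent and at most $k_{a(v)}$ children.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a set of at least three clusters with mutual distances at most $3$ in the graph of bonds.
All their particles are within distance $18D\leq R$. So distinct $u,v\in W$ have a non-zero label
$(x_{uv},\mathbf c_{uv})$, and these labels are additive. We claim that there are a unique sign $\chi$ and a unique map $a:W\to\Sp$ with
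\begin{equation}\label{reading}
\mathbf c_{uv}=\chi\,(\e_{a(v)}-\e_{a(u)})\qquad(u,v\in W,\ u\neq v).
\end{equation}
Fix $u_0\in W$ and write $\mathbf c_{u_0v}=\e_{j_v}-\e_{i_v}$. The difference of two such vectors must again have this form.
So any two of the pairs $(i_v,j_v)$ agree in exactly one coordinate. It follows that either all $i_v$ agree or all $j_v$ agree,
and not both. In the first case \eqref{reading} holds exactly for $\chi=1$, $a(u_0)=i_v$, $a(v)=j_v$.
In the second it holds exactly for $\chi=-1$, $a(u_0)=j_v$, $a(v)=i_v$. This proves the claim.

Apply the claim to the closed neighbourhood of each cluster of degree at least two. For two adjacent such clusters the results
agree, because the claim also applies to the union of the two neighbourhoods. So each component with at least three clusters
has a sign $\chi$ and a map $a$ satisfying \eqref{reading} on every bond. For a component with two clusters we obtain this with $\chi=1$.
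Isolated clusters receive an arbitrary species.

For bonded $u,v$, the label $(\chi x_{uv},\e_{a(v)}-\e_{a(u)})$ is a bond of the same type as $(x_{uv},\mathbf c_{uv})$.
Either the type is $(a(u),a(v))$ and $\chi x_{uv}=y_{a(u)}$, or it is $(a(v),a(u))$ and $\chi x_{uv}\in I_{a(u)}$.
We call $v$ the parent of $u$ in the first case and a child of $u$ in the second. This gives (i).
Distinct neighbours $v,v'$ of $u$ have $x_{uv'}-x_{uv}=x_{vv'}\neq0$, which gives (ii).
\end{proof}

Let $Q:=H(\om)+|\om|$. Put $F_u:=\lambda_{a(u)}n_u$. Put $G_u:=\mu_{a(v)}n_v$ if $u$ has parent $v$, and $G_u:=0$ if it has none.
By Lemma \ref{decode}, \eqref{weights} and $w\leq1$,
\begin{equation}\label{squares}
Q\geq\sum_un_u^2-2\sum_uF_uG_u\geq\sum_u(F_u-G_u)^2\geq0.
\end{equation}
Thus every $V_w$ is stable with $B=1$. Clusters of any size, placed more than $R$ apart, have finite energy, so $\rho_{cp}=\infty$.

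We parametrize the activity as $z=\zeta e^{-\beta}$, so that $z^{|\om|}e^{-\beta H}=\zeta^{|\om|}e^{-\beta Q}$.
Write $\Xi_\ell[w]$ and $p[w]$ for $\Xi^0_{\La(\ell)}(z)$ and $p(z)$ with the potential $V_w$.
Boxes separated by corridors of width $R$ do not interact, hence
\begin{equation}\label{sup}
p[w]=\sup_\ell\,(\ell+R)^{-d}\log\Xi_\ell[w].
\end{equation}

\subsection{A jump of the pressure}

\begin{lemma}\label{closed}
For each $\eps\in(0,1)$ there is $\tau>0$ such that $p[0]\leq C(\eps^d\zeta+\eps^{-d})$ whenever $\beta=\tau/\zeta$.
\end{lemma}

\begin{proof}
Let $w=0$, and consider a configuration of finite energy with $N$ particles in a large box $\La$.
Bonds to root clusters carry no energy. We erase them and treat the root clusters, which are now isolated, as leaves.
Inequality \eqref{squares} still holds. By Lemma \ref{decode} and \eqref{weights},
$\sum_uG_u^{3/2}\leq\sum_{v\text{ inner}}F_v^{3/2}$. Convexity and the Cauchy--Schwarz inequality give
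\[
\sum_{v\text{ leaf}}n_v^{3/2}\leq\sum_u\big(F_u^{3/2}-G_u^{3/2}\big)\leq\frac32\sum_uF_u^{1/2}|F_u-G_u|\leq\frac32\sqrt{NQ}.
\]
If $u$ has no parent, then $F_u^{3/2}=F_u^{1/2}|F_u-G_u|$. So the sum of $n_u^{3/2}$ over such $u$ is also at most $C\sqrt{NQ}$.
Let $N_1$ be the number of particles in clusters that are leaves or have no parent.
There are at most $C|\La|$ clusters, so by H\"older's inequality and $\beta\zeta=\tau$,
\[
N_1\leq C(|\La|NQ)^{1/3}\leq C\tau^{-1/3}(\zeta|\La|+N+\beta Q).
\]
Choose $\tau$ so that $C\tau^{-1/3}\log\eps^{-d}\leq\eps^d$. Then
\begin{equation}\label{dom}
\zeta^Ne^{-\beta Q}\leq e^{\eps^d\zeta|\La|}\,(e\zeta)^N\,\eps^{dN_1}.
\end{equation}

Every other cluster is inner and has an inner parent. Fixing one particle of the parent, we see that such a cluster lies in
a cube of side $2\eps$. So all these clusters are covered by a union $Y$ of at most $C|\La|$ cubes of a fixed grid of mesh $\eps$,
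and $N_1$ is at least the number of particles outside $Y$. There are at most $e^{C\eps^{-d}|\La|}$ possible sets $Y$.
Integrating \eqref{dom} for each of them,
\[
\Xi_\ell[0]\leq e^{\eps^d\zeta|\La|}\sum_Y\exp\big(e\zeta(\vol(Y)+\eps^d|\La|)\big)\leq\exp\big(C(\eps^d\zeta+\eps^{-d})|\La|\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{open}
There is $\kappa=\kappa(d)>0$ such that, for $\eps$ small, $\zeta\geq\eps^{-d}$, $\beta>0$ and every $\eta\in(0,1]$,
\[
p[\1_{[0,\eta]}]\geq c\,\eps^{d-\kappa}\zeta-C\beta .
\]
\end{lemma}

\begin{proof}
Since $p[w]$ is non-decreasing in $w$, we may assume $\eta\leq\eps$. Let $a(v)$ be the species of $v\in T_h$.
Put $m_v:=M_v^{2/3}/\lambda_{a(v)}$, except at the root, where $m_v:=(M/2^d)^{2/3}/\mu_{a(v)}$.
Then $m_v\geq1$, with equality at the leaves, and
\begin{equation}\label{balance}
\lambda_{a(u)}m_u=\mu_{a(v)}m_v\qquad\text{whenever $v$ is the parent of $u$}.
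\end{equation}
By \eqref{mass}, both $\sum m_v$ and $\sum m_v\log(2m_v)$ are at most $C_4M$, for a constant $C_4$. Put
\[
\kappa:=(1+2C_4)^{-1},\qquad t:=\eps^{d-\kappa}\zeta\geq1,\qquad n_v:=\lceil tm_v\rceil\leq2tm_v .
\]
Place $n_v$ particles in a cube centred at $\pi(v,\e_{a(v)})$. Its side $r_v$ is $\eta$ for the root and its children,
$1$ for the leaves, and $\eps$ for all other vertices.

If particles belonging to $u\neq v$ are within distance $R$, then $|u-v|\leq20$, so $a(u)\neq a(v)$.
Their label is therefore $(v-u,\e_{a(v)}-\e_{a(u)})$, and it is a bond exactly when $u$ and $v$ are adjacent in $T_h$.
By the choice of the sides, each pair on a bond of type $(a,b)$ has energy $-2\lambda_a\mu_b$.
So the first two inequalities in \eqref{squares} are equalities. By \eqref{balance}, $|F_u-G_u|\leq1$, whence $Q\leq|T_h|\leq CM$.

These configurations fit in a cube of side $\ell$ with $(\ell+R)^d=CM$. As $n!\leq n^n$,
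\[
\log\Xi_\ell[\1_{[0,\eta]}]\geq\sum_vn_v\log\frac{\zeta r_v^d}{n_v}-C\beta M.
\]
For small $\eps$, a leaf contributes at least $t\log(\eps^{\kappa-d}/2)$. A vertex with $r_v=\eps$ contributes at least
$-2tm_v\log(2m_v\eps^{-\kappa})$. The root and its children contribute $O(M^{2/3}\log M)$ as $h\to\infty$, at fixed $\eps,\zeta,\eta$.
So the sum over $v$ is at least
\[
tM\big[(d-\kappa-2C_4\kappa)\log\eps^{-1}-\log2-2C_4\big]-o(M).
\]
Here $d-\kappa-2C_4\kappa=d-1$, so the bracket exceeds $1$ for small $\eps$. We conclude by \eqref{sup}, letting $h\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Multiplying the potential by a constant changes $\beta$, so it is enough to treat one value of $\beta$.
Choose $\eps$ small, then $\tau$ as in Lemma \ref{closed}, then $\zeta$ large, and put $\beta=\tau/\zeta$.
By Lemmas \ref{closed} and \ref{open},
\[
p_*:=\inf_{0<\eta\leq1}p[\1_{[0,\eta]}]>p[0]\geq0.
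\]
These parameters are now fixed. By \eqref{squares} and dominated convergence, $\Xi_\ell[w]$ is continuous under almost everywhere
convergence of $w$.

If $w\leq w'$, the function $u\mapsto p[w+u(w'-w)]$ is non-decreasing and convex on $[0,1]$, because the energy is
affine and non-increasing in $w$. By \eqref{sup} it is also lower semicontinuous. Hence it is continuous on $[0,1]$.

Let $\tilde g(\ell):=g(\ell)+1/\ell$. We construct $0=w_0\leq w_1\leq\dots\leq1$ and $\ell_j\geq j$ such that
\begin{equation}\label{induct}
p[w_j]=p_*-2^{-j}(p_*-p[0]),\qquad\ell_i^{-d}\log\Xi_{\ell_i}[w_j]<p_*-\tilde g(\ell_i)\quad\text{for }i\leq j.
\end{equation}
Since $p[w_j]<p_*$, the inequality with $i=j$ holds as soon as $\ell_j$ is large enough. This starts the induction.
Given $w_j$ and $\ell_0,\dots,\ell_j$, choose $\eta$ so small that the finitely many strict inequalities in \eqref{induct}
remain true for $w':=\max\{w_j,\1_{[0,\eta]}\}$. They then hold on the whole segment from $w_j$ to $w'$.
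As $p[w']\geq p_*$, some $w_{j+1}$ on this segment has the required pressure.

Let $w:=\lim_jw_j$ and $V:=V_w$. Then $p(z)=p[w]\geq p_*$, and
\[
\ell_j^{-d}\log\Xi_{\ell_j}[w]\leq p(z)-\tilde g(\ell_j)\qquad\text{for all }j.
\]
By stability, $s(\rho)\leq\rho(1+\beta-\log\rho)$. So the supremum in \eqref{legendre} is attained at some $\rho$,
and $\rho>0$ because $p(z)>0$. Take $\La=\La(\ell_j)$ and $N=\lfloor\rho|\La|\rfloor$. Since $s$ is Lipschitz near $\rho$,
\[
\frac1{|\La|}\log Z^0_N\leq p(z)-\tilde g(\ell_j)-\frac N{|\La|}\log z
=s\Big(\frac N{|\La|}\Big)-\tilde g(\ell_j)+O(\ell_j^{-d}).
\]
For large $j$ the right side is at most $s(N/|\La|)-g(\ell_j)$. Discarding the first few $\ell_j$ concludes the proof.\qed

\begin{remark}
For zero boundary conditions, the argument of Section \ref{secI1} uses only second moments at the given activity.
Taking $g(\ell)=\ell^{-1/2}$, we thus obtain in each dimension $d\geq4$ a stable potential of finite range with
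$\sup_{\La,x}\EE_z\,n_x^2=\infty$. So the dimension in case (a) of Theorem \ref{ruelle} is sharp as well.
\end{remark}

\end{document}
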